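\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\hAut}{hAut}
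\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Simple homotopy types of $h$-cobordant manifolds]{Simple homotopy types of $h$-cobordant manifolds: the sharp dimension range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57Q10, 57R80; Secondary 19J10, 19B28.}
\keywords{Manifolds, simple homotopy equivalence, $h$-cobordism.}

\begin{abstract}
For $n=9$ and $n\geq 11$, Nagy, Nicholson and Powell showed that a finitely presented group with an orientation character is realised by closed $n$-manifolds that are $h$-cobordant but not simple homotopy equivalent exactly when the endomorphism $x\mapsto x-(-1)^n\ol{x}$ of its Whitehead group is nonzero. We prove that this criterion holds for every $n\geq 6$, and that it is false for $n=4$ and $n=5$. For $n\geq 6$ we construct $n$-manifolds, with arbitrary fundamental group, all of whose homotopy automorphisms are simple. For $n=4,5$ we construct a finitely presented group that satisfies the algebraic condition, but over which $h$-cobordant orientable $n$-manifolds are always $s$-cobordant.
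\end{abstract}

\maketitle

\section{Introduction}

The two ends of an $h$-cobordism are homotopy equivalent, but they need not have the same simple homotopy type. Odd-dimensional examples go back to Milnor \cite{Mi66}, and even-dimensional ones were found by Nagy, Nicholson and Powell \cite{NNP23}. This article concerns the fundamental groups of such examples.

Manifolds are smooth, closed and connected unless the context indicates otherwise. The \emph{$1$-type} of a manifold is the pair $(G,w)$ formed by its fundamental group and its orientation character. Every pair with $G$ finitely presented occurs in every dimension $n\geq 4$.

\begin{question}\label{q:main}
Given $n\geq 4$, which pairs $(G,w)$ are the $1$-type of two $h$-cobordant $n$-manifolds with different simple homotopy types?
\end{question}

Let $x\mapsto\ol{x}$ be the involution of the Whitehead group $\Wh(G)$ determined by $w$. The homotopy equivalence induced by an $h$-cobordism has torsion in
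\[
\I_n(G,w):=\{x-(-1)^n\ol{x}\mid x\in\Wh(G)\},
\]
so $\I_n(G,w)\neq 0$ is a necessary condition. Nagy, Nicholson and Powell proved that it is sufficient when $n=9$ or $n\geq 11$ \cite[Theorem A]{NNP24}. Nicholson added the case $n=10$ for $G$ infinite and $w$ trivial \cite[Corollary 2.4]{Ni26}. In the other dimensions we know only of results for particular groups, such as $C_\infty\times C_m$ \cite{NNP23,NNP24}. Our main result determines the exact range in which the criterion is valid.

\begin{thmx}\label{thmx:main}
\leavevmode
\begin{enumerate}[\normalfont(a)]
\item Let $n\geq 6$, let $G$ be finitely presented and let $w\colon G\to\{\pm1\}$ be a homomorphism. There exist $h$-cobordant $n$-manifolds with $1$-type $(G,w)$ that are not simple homotopy equivalent if and only if $\I_n(G,w)\neq 0$.
\item The same statement is false for $n=4$ and for $n=5$, even when $w$ is trivial.
\end{enumerate}
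\end{thmx}

Oliver found finite $p$-groups for which the involution on the Whitehead group is nontrivial \cite[Proposition 24]{Ol80}. For these groups, part (a) gives the following extension of \cite[Corollary 1.2]{NNP24}, which requires $n\geq 12$.

\begin{corollary}
In every even dimension $n\geq 6$ there are orientable $h$-cobordant manifolds with finite fundamental group that are not simple homotopy equivalent.
\end{corollary}

Smooth $4$-manifolds with finite fundamental group that are homotopy equivalent but not simple homotopy equivalent have been constructed by Kasprowski and Nicholson \cite{KN26}.

\subsection{Manifolds whose homotopy automorphisms are simple}

Following \cite{NNP23}, let $T(M)\subseteq\Wh(\pi_1(M))$ be the set of torsions of the elements of $\hAut(M)$, the group of homotopy automorphisms of $M$. Part (a) of Theorem \ref{thmx:main} is a consequence of the next result.

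\begin{thmx}\label{thmx:rigid}
For every $n\geq 6$ and every pair $(G,w)$ with $G$ finitely presented, there is an $n$-manifold $M$ with $1$-type $(G,w)$ and $T(M)=\{0\}$.
\end{thmx}

The idea of using an odd-dimensional sphere to cancel torsion is due to \cite{NNP24}. That paper treats $Y\times S^j$ for $j>\dim Y$, and \cite[Proposition 2.3]{Ni26} allows $j=\dim Y$ when $Y$ is orientable and $\pi_1(Y)$ is infinite. Both arguments separate the two copies of the chain complex of $Y$ by their degrees. We separate them by the cap product with the generator of $H^j(S^j)$. This needs no inequality between the dimensions, and $j=3$ then covers all $n\geq 7$.

For $n=6$ we take $j=2$, and the two contributions add instead of cancelling. We therefore blow up $Y^4\times S^2$ along a family of $2$-spheres. The cup product of the resulting manifold remembers these spheres, and this forces each contribution to vanish.

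\subsection{Dimensions four and five}

Part (b) of Theorem \ref{thmx:main} holds in a strong form. We omit $w$ from the notation when it is trivial.

\begin{thmx}\label{thmx:low}
There is a finitely presented group $\Gamma$, with $\I_n(\Gamma)\neq 0$ for all $n$, which has the following property. If $M$ is any orientable manifold of dimension $4$ or $5$ with fundamental group $\Gamma$, then every element of $\Wh(\Gamma)$ is the torsion of an $h$-cobordism from $M$ to itself. Every manifold $h$-cobordant to $M$ is $s$-cobordant to $M$, and in dimension $5$ it is diffeomorphic to $M$.
\end{thmx}

An $h$-cobordism with diffeomorphic ends is called \emph{inertial}. It is classical that connected summands $S^2\times S^{n-2}$ help to make $h$-cobordisms inertial \cite{HL76}. Kupers and Powell \cite{KP26} realise all torsions by smooth inertial $h$-cobordisms on certain $4$-manifolds with finite fundamental group, and deduce that $h$-cobordant implies $s$-cobordant for these.

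In Theorem \ref{thmx:low} the fundamental group itself supplies a substitute for such summands. Every finite complex with fundamental group $\Gamma$ has $2$-spheres that pair with cohomology classes to give multiples of certain small idempotents of $\Q\Gamma$. On the other hand, $\Wh(\Gamma)$ is generated by classes that can be represented in arbitrarily deep congruence subgroups, a phenomenon familiar from \cite{BMS67}. These classes can be cut into pieces supported on the small idempotents. In dimensions $4$ and $5$ the Poincar\'e duals of the cohomology classes are spherical, and this lets us realise the pieces geometrically.

\subsection{Homotopy equivalence in place of $h$-cobordism}

In \cite[Question 1.1]{NNP24} the manifolds are only required to be homotopy equivalent. Nicholson \cite{Ni26} answered that question for abelian groups in the orientable case, in even dimensions at least ten. For arbitrary groups we show that, in the topological category, the obvious necessary condition is sufficient in almost every dimension.

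\begin{thmx}\label{thmx:top}
Fix $(G,w)$. For all but at most four integers $n\geq 5$, the following are equivalent.
\begin{enumerate}[\normalfont(a)]
\item Some homotopy equivalence between topological $n$-manifolds with $1$-type $(G,w)$ is not simple.
\item There are homotopy equivalent topological $n$-manifolds with $1$-type $(G,w)$ that are not simple homotopy equivalent.
\end{enumerate}
\end{thmx}

\subsection{Summary}

Table \ref{table:range} records the status of the criterion. We do not characterise the groups that answer Question \ref{q:main} in dimensions $4$ and $5$. We also do not know whether exceptional dimensions really occur in Theorem \ref{thmx:top}, or whether its smooth analogue holds.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
$n$ & Earlier work & Theorem \ref{thmx:main}\\
\hline
$4,5$ & Open & No\\
$6,7,8$ & Open & Yes\\
$10$ & Yes if $G$ is infinite and $w=1$ \cite{Ni26} & Yes\\
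$9$, $\geq 11$ & Yes \cite{NNP24} & Yes\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Is $\I_n(G,w)\neq 0$ always sufficient in Question \ref{q:main}?}
\label{table:range}
\end{table}

\subsection*{Organisation of the paper}

Section \ref{s:prelims} fixes conventions. Theorem \ref{thmx:rigid} is proved for $n\geq 7$ in Section \ref{s:products} and for $n=6$ in Section \ref{s:six}. In Section \ref{s:group} we construct $\Gamma$ and find generators for its Whitehead group, and in Section \ref{s:inertial} we realise such generators by inertial $h$-cobordisms. Theorems \ref{thmx:main}, \ref{thmx:low} and \ref{thmx:top} are deduced in Section \ref{s:appl}.

\section{Whitehead torsion}\label{s:prelims}

Our references for torsion are \cite{Mi66,Co73} and \cite[Section 2]{NNP23}. Let $X$ be a finite connected CW complex with fundamental group $G$, and put $R=\Z G$. We write $C(X)$ for the cellular chain complex of the universal cover $\wt X$, a based complex of left $R$-modules. The shift $C[j]$ of a complex is given by $C[j]_i=C_{i-j}$. We identify the right $R$-module $H^*(X;R)$ with $H^*_c(\wt X)$, and write $\langle a,\xi\rangle\in R$ for the value of $\xi\in H^2(X;R)$ on $a\in\pi_2(X)$. For a group $U$, the augmentation ideal of $\Z U$ is $I(U)$. If $U$ is finite, then $\wh U\in\Z U$ is the sum of its elements.

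A lift $\wt f$ of $f\in\hAut(X)$ determines an automorphism $\theta$ of $G$ and a $\theta$-semilinear chain equivalence $f_*$ of $C(X)$. The torsion of a semilinear equivalence is defined by twisting the module structure of the source so as to make it linear, and $\tau(f)=\tau(f_*)$. Torsion is a homotopy invariant, is additive in based short exact sequences, and is multiplied by $(-1)^j$ under a shift by $j$. The dual of a simple equivalence is simple.

\begin{lemma}\label{lem:triangular}
Let $F$ be a semilinear self-equivalence of a finite direct sum of based complexes. Suppose that $F$ and its homotopy inverse are both upper triangular, or both lower triangular, up to homotopy. Then the diagonal entries of $F$ are equivalences, and $\tau(F)$ is the sum of their torsions.
\end{lemma}

\begin{proof}
The diagonal entries of the inverse are homotopy inverses of those of $F$. Now use additivity.
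\end{proof}

\begin{proposition}[{\cite[Section 2]{NNP24}, \cite[Proposition 1.3]{NNP24}}]\label{prop:NNP}
Let $M$ be an $n$-manifold with $1$-type $(G,w)$. The homotopy equivalence induced by an $h$-cobordism on $M$ has torsion in $\I_n(G,w)$. If $n\geq 5$ and $\I_n(G,w)\not\subseteq T(M)$, then some manifold is $h$-cobordant but not simple homotopy equivalent to $M$.
\end{proposition}

We will use the following consequence of the Farrell--Jones conjecture twice. Here $\mathbf K$ denotes nonconnective $K$-theory.

\begin{theorem}[{\cite{BLR08,LR14}}]\label{thm:hyperbolic}
Let $\Theta$ be a torsion-free hyperbolic group and let $\Lambda$ be a ring. Assembly and induction give an isomorphism
\[
H_1(B\Theta;\mathbf K(\Lambda))\oplus\bigoplus_C NK_1(\Lambda)^2\xrightarrow{\ \cong\ }K_1(\Lambda[\Theta]),
\]
where $C$ runs through the conjugacy classes of maximal infinite cyclic subgroups, and $NK_1(\Lambda)^2$ is the Nil summand of $K_1(\Lambda[C])$.
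\end{theorem}

\section{Products with spheres}\label{s:products}

In this section we prove Theorem \ref{thmx:rigid} for $n\geq 7$. The cap product with a class $z\in H^j(X;\Z)$ is an $R$-linear chain map $C(X)\to C(X)[j]$, well defined up to homotopy, which we also denote by $z$. Naturality says that $z\circ f_*\simeq f_*\circ f^*z$.

Let $X=Y\times S^j$, where $j\geq 2$ and $Y$ is a finite connected complex, and let $u\in H^j(X;\Z)$ be the pullback of a generator of $H^j(S^j)$. The product cell structure gives $C(X)=C(Y)\oplus C(Y)[j]$, and with suitable orientations of the cells we have $u(c,c')=(c',0)$.

\begin{lemma}\label{lem:cap}
Let $z=\pm u+v$ with $v\in H^j(Y;\Z)$, and let $F$ be a semilinear self-equivalence of $C(X)$ with $u\circ F\simeq F\circ z$. Then there is a semilinear self-equivalence $\alpha$ of $C(Y)$ such that
\begin{equation}\label{eq:F}
F\simeq\begin{pmatrix}\alpha&*\\0&\alpha[j]\end{pmatrix}\begin{pmatrix}1&0\\v&\pm1\end{pmatrix}.
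\end{equation}
In particular $\tau(F)=(1+(-1)^j)\tau(\alpha)$.
\end{lemma}

\begin{proof}
Let $p\colon C(X)\to C(Y)$ be the projection, and put $\Phi=(p,p\circ z)\colon C(X)\to C(Y)\oplus C(Y)[j]$. Up to homotopy this is the right-hand matrix in \eqref{eq:F}, so it is a simple equivalence. Since $F$ conjugates $z$ to $u$ and $u\circ u=0$, we have $z\circ z\simeq 0$. Hence $\Phi\circ z\simeq(p\circ z,0)=u\circ\Phi$.

It follows that $F\Phi^{-1}=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ commutes with $u=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ up to homotopy. This means that $\gamma\simeq 0$ and $\delta\simeq\alpha[j]$. The inverse of $F\Phi^{-1}$ also commutes with $u$, so Lemma \ref{lem:triangular} applies.
\end{proof}

\begin{theorem}\label{thm:seven}
Let $n\geq 7$, let $Y_0$ be a smooth or topological $(n-3)$-manifold, and let $Y$ be the connected sum of $Y_0$ with two copies of $S^2\times S^{n-5}$. Then $T(Y\times S^3)=\{0\}$.
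\end{theorem}

\begin{proof}
Put $M=Y\times S^3$. Then $H^2(M;\Q)=H^2(Y;\Q)$ and $H^3(M;\Z)=\Z u\oplus H^3(Y;\Z)$. Consider a class $cu+v$ with $v\in H^3(Y;\Z)$. If $c\neq 0$, then multiplication by it is injective on $H^2(M;\Q)$, by the K\"unneth formula.

The two factors $S^2$ give independent classes $h_1,h_2\in H^2(Y;\Q)$. The product of $h_i$ with any class of positive degree on $Y$ lies in $H^{n-3}(Y;\Q)$, which has dimension at most one. So if $c=0$, then multiplication by $cu+v$ is not injective on $H^2(M;\Q)$.

Therefore every $f\in\hAut(M)$ preserves the subgroup $H^3(Y;\Z)$, and $f^*u=\pm u+v$ for some $v$. Lemma \ref{lem:cap} with $j=3$ gives $\tau(f)=0$.
\end{proof}

Since $n-3\geq 4$, the $1$-type of $Y_0$ can be prescribed, and $Y\times S^3$ has the same $1$-type. This proves Theorem \ref{thmx:rigid} for $n\geq 7$.

\section{Blow-ups in dimension six}\label{s:six}

In this section we prove Theorem \ref{thmx:rigid} for $n=6$. Fix $(G,w)$ with $G$ finitely presented.

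\subsection{Automorphisms of $2$-complexes}

\begin{lemma}\label{lem:2-complex}
Let $K$ be the complex of a finite presentation of $G$, and let $D=C(K)$. If an $R$-linear self-equivalence $a$ of $D$ induces the identity on $H^2(K;R)$, then $\tau(a)=0$.
\end{lemma}

\begin{proof}
The hypothesis says that $a_2-1$ factors through $d_2\colon D_2\to D_1$. Let $\eta=\pm1$ be the map induced on $H_0(D)=\Z$. After a chain homotopy we have $a_2=1$ and $a_0=\eta$. Put $B=\ker d_1=\im d_2$ and $\epsilon=a_1-\eta$. Then $\epsilon$ maps $D_1$ to $B$, and its restriction to $B$ is multiplication by $1-\eta$.

Suppose first that $\eta=-1$. Then twice any homomorphism defined on $B$ extends to $D_1$, so $2$ annihilates $H^2(G;-)$. Thus $G$ has rational cohomological dimension at most one, and by \cite{Du79} it is the fundamental group of a finite graph of finite groups. By Shapiro's lemma $2$ annihilates $H^2(U;-)$ for each finite subgroup $U$. This functor takes the value $\Z/|U|$, by dimension shifting, so $|U|\leq 2$. Hence $G$ is a free product of a free group and groups of the form $C_2\times F$ with $F$ free of finite rank. The groups $\Wh(C_2)$, $\wt K_0(\Z C_2)$ and $NK_1(\Z C_2)$ vanish, so $\Wh(C_2\times F)=0$ by Theorem \ref{thm:hyperbolic}. As $\Wh$ takes free products to direct sums \cite{St65}, we get $\Wh(G)=0$, and there is nothing to prove.

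Now suppose that $\eta=1$. Then $\epsilon^2=0$ and $\tau(a)=\pm[1+\epsilon]$. Moreover $\epsilon=\partial\circ d_1$ for a homomorphism $\partial\colon I(G)\to B$. By accessibility \cite{Du85}, $G$ acts cocompactly and without inversions on a tree $\T$ whose edge stabilisers are finite, and whose vertex stabilisers are finitely generated with at most one end. After adding a free orbit of leaves, we have a vertex $v_0$ with trivial stabiliser.

Every vertex stabiliser $U$ has $H^1(U;B)=0$. If $U$ is finite, this group is isomorphic to $\wh H^{-1}(U;\Z)=0$. If $U$ has one end, it lies in an exact sequence between $H^0(U;I(G))=0$ and $H^1(U;D_1)=0$. So each vertex stabiliser has a fixed point for the affine action $g*b=gb+\partial(g-1)$ of $G$ on $B$. Choose a map from the vertices of $\T$ to $B$ which is equivariant for this action and sends $v_0$ to $0$. Taking differences along edges gives an $R$-linear map $\beta\colon C_1(\T)\to B$. Let $\gamma\colon D_1\to C_1(\T)$ be the composite of $d_1$ with the $R$-linear map that sends $g-1$ to the path from $v_0$ to $gv_0$. Then $\epsilon=\beta\gamma$ and $\gamma\beta=0$.

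Write $C_1(\T)=\bigoplus_{i=1}^r\Z[G/U_i]$ with the $U_i$ finite. Let $q\colon R^r\to C_1(\T)$ be the projection, and let $\nu\colon C_1(\T)\to R^r$ be given by $gU_i\mapsto g\wh U_i$ on the $i$th summand. We can write $\gamma=q\wt\gamma$, since $D_1$ is free. We can write $\beta=\wt\beta\nu$ with $\wt\beta\colon R^r\to D_1$, since $U_i$-invariant elements of $D_1$ are norms. Put $\mu=\wt\gamma\wt\beta$, so that $q\mu\nu=0$.

Thus $q\mu$ sends the $i$th basis vector to an element annihilated by $\wh U_i$. Since $\wh H^{-1}(U_i;-)$ vanishes on permutation modules, this element lies in $I(U_i)C_1(\T)$. Lifting it to $I(U_i)R^r$, we obtain $\mu'\colon R^r\to R^r$ with $q\mu'=q\mu$ and $\mu'\nu=0$. The identity $[1+xy]=[1+yx]$ in $K_1(R)$ now gives
\[
[1+\epsilon]=[1+\wt\beta\nu q\wt\gamma]=[1+\nu q\mu]=[1+\nu q\mu']=[1+\mu'\nu q]=0.\qedhere
\]
\end{proof}

\subsection{The construction}

Choose a finite presentation of $G$ whose first two relators are empty. Let $K$ be its complex, and let $D=C(K)$. Let $N$ be a $4$-dimensional handlebody with spine $K$ and orientation character $w$. Its double $Y=\partial(N\times[0,1])$ has $1$-type $(G,w)$. The fold map $Y\to N$ splits the inclusion of $N$, so there is a simple equivalence
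\[
C(Y)\simeq D\oplus D^{4-*}.
\]
For $\sigma\in H_2(\wt Y)$, let $\sigma^*\in H^2(Y;R)$ be the Poincar\'e dual. Doubling the cocores of the $2$-handles gives classes $\Sigma_1,\dots,\Sigma_r\in H_2(\wt Y)$, represented by the basis of the degree two module of $D^{4-*}$. Their duals $\Sigma_k^*$ are pulled back under the fold map from the generators of $H^2(K;R)$ given by the $2$-cells.

\begin{lemma}\label{lem:double}
Let $\alpha$ be an $R$-linear self-equivalence of $C(Y)$. If there are signs $\varepsilon,\varepsilon'$ such that $\alpha_*\Sigma_k=\varepsilon\Sigma_k$ and $\alpha^*\Sigma_k^*=\varepsilon'\Sigma_k^*$ for all $k$, then $\tau(\alpha)=0$.
\end{lemma}

\begin{proof}
The component $D^{4-*}\to D$ of $\alpha$ is concentrated in degree two. There it sends each basis element to a boundary in $D_2$, so it vanishes. The same applies to the inverse of $\alpha$. By Lemma \ref{lem:triangular} it suffices to consider the diagonal entries $a\colon D\to D$ and $a'\colon D^{4-*}\to D^{4-*}$. Both $\varepsilon'a$ and the dual of $\varepsilon a'$ induce the identity on $H^2(K;R)$, so both are simple by Lemma \ref{lem:2-complex}.
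\end{proof}

Put $x=\Sigma_1$ and $y=\Sigma_2$. These form a basis of a free summand of $H_2(\wt Y)$, which has a complement containing the other $\Sigma_k$. Let $\sigma_1,\dots,\sigma_m$ be the list
\begin{equation}\label{eq:list}
x,\qquad y,\qquad x+gy,\qquad x+\Sigma_k,\qquad y+\Sigma_k,
\end{equation}
where $g$ runs through $1$ and the generators of $G$, and $3\leq k\leq r$.

Let $X=Y\times S^2$, and represent the $\sigma_i$ by disjoint embedded spheres in $X$, with chosen lifts to $\wt X$. The doubled cocores have trivial normal bundles, so $w_2(\sigma_i)=0$. We may therefore identify the normal bundle of the $i$th sphere with the complex bundle $\mathcal O(2i)\oplus\mathcal O$ over $\mathbb{CP}^1$, compatibly with the orientation of $\wt X$ at the chosen lift. Let
\[
\kappa\colon M\to X
\]
be the complex blow-up along these spheres. It replaces the $i$th sphere by $E_i=\mathbb P(\mathcal O(2i)\oplus\mathcal O)$. The $6$-manifold $M$ has $1$-type $(G,w)$.

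Let $\ell_i\in H_2(\wt M)$ be the class of a fibre of the chosen lift of $E_i$. Let $e_i\in H^2_c(\wt M)$ and $\phi_i\in H^4_c(\wt M)$ be Poincar\'e dual to $[E_i]$ and $\ell_i$. We regard the homology and cohomology of $\wt X$ as summands of those of $\wt M$, using the Umkehr map $\kappa^!$ and the pullback $\kappa^*$. Then $H^*_c(\wt M)$ is the sum of $H^*_c(\wt X)$ and the free abelian group on the translates of the $e_i$ and $\phi_i$. The usual formulae for a blow-up \cite[Section 4.6]{GH78}, which are local near $E_i$, read
\begin{equation}\label{eq:blowup}
e_i^2=-\sigma_i^*u+2i\phi_i,\qquad ve_i=v(\sigma_i)\phi_i,\qquad e_i\phi_i=-1,\qquad e_i^3=-2i,
\end{equation}
for $v\in H^2(\wt X)$. In particular $ue_i=0$. Classes belonging to different exceptional divisors have product zero. We use the same symbols for the images of these classes in $H^*(M;\Z)$ under the augmentation. The analogous decomposition and the first two formulae hold there too.

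\subsection{Homotopy automorphisms of the blow-up}

Fix $f\in\hAut(M)$.

\begin{lemma}\label{lem:u}
We have $f^*u=\pm u+v$ for a torsion class $v\in H^2(Y;\Z)$.
\end{lemma}

\begin{proof}
Let $z=cu+v+\sum n_ie_i\in H^2(M;\Q)$, where $v\in H^2(Y;\Q)$. By \eqref{eq:blowup},
\[
z^2=v^2+\Bigl(2cv-\sum n_i^2\sigma_i^*\Bigr)u+\sum 2n_i\bigl(v(\sigma_i)+in_i\bigr)\phi_i .
\]
Suppose that $z^2=0$. If $c\neq 0$, then $v$ is a combination of the $\sigma_i^*$. It is then pulled back under the fold map, so it vanishes on every $\sigma_i$. Hence all the $n_i$ vanish, and so does $v$.

If $c=0$, then $\sum n_i^2\sigma_i^*=0$. Choose a linear form on $H^2(Y;\Q)$ with $x^*\mapsto 2$, $y^*\mapsto 1$ and $\Sigma_k^*\mapsto 0$ for $k\geq 3$. Since $(x+gy)^*=x^*+w(g)y^*$ in this group, the form is positive on every $\sigma_i^*$. So again all the $n_i$ vanish.

Thus the classes of square zero are the multiples of $u$ and the classes of square zero in $H^2(Y;\Q)$. Each of the latter lies in a plane consisting of classes of square zero, because all products of $x^*$ and $y^*$ vanish and $\dim H^4(Y;\Q)\leq 1$. The class $u$ lies in no such plane. So $f^*$ preserves $\Q u$, and the lemma follows because $u$ is primitive modulo torsion.
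\end{proof}

\begin{lemma}\label{lem:marking}
There are a lift $\wt f$ of $f$ and a sign $\varepsilon$ such that $\wt f$ is $G$-equivariant, $\wt f_*\Sigma_k=\varepsilon\Sigma_k$ for all $k$, and $\wt f^*e_i$ is a translate of $\pm e_i$ for all $i$.
\end{lemma}

\begin{proof}
Start with any lift. Since $H^2(\wt M)$ is torsion-free, Lemma \ref{lem:u} gives $\wt f^*u=\pm u$. Let $\mathcal E\subseteq H^2_c(\wt M)$ be the span of the translates of the $e_i$. The annihilator of $u$ in $H^2_c(\wt M)$ is $\mathcal E$ if $G$ is infinite, and is $\Z u\oplus\mathcal E$ if $G$ is finite. In the finite case, multiplication by a translate of $e_i$ has rank at most two on $H^2(\wt M)$. Multiplication by an element of $(\Z u\oplus\mathcal E)\setminus\mathcal E$ is injective on $H^2(\wt Y)$, so it has rank at least four. In both cases, therefore, $\wt f^*$ restricts to an automorphism of $\mathcal E$.

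This automorphism preserves the triple product up to sign. The triple product on $\mathcal E$ is diagonal, with value $\pm 2i$ on the translates of $e_i$. Up to sign, the basis elements are the primitive $z\in\mathcal E$ for which the form $(z',z'')\mapsto zz'z''$ on $\mathcal E$ has rank one. Hence $\wt f^*e_i$ is a translate of $\pm e_i$.

Each $\sigma_i$ has coefficient $1$ at $x$ or at $y$, so some class in $H^2(\wt Y)$ takes the value $1$ on it. By \eqref{eq:blowup} we get $e_i\cdot H^2(\wt M)=\Z\sigma_i^*u\oplus\Z\phi_i$, and the annihilator of $e_i$ in this group is $\Z\sigma_i^*u$. So $\wt f^*$ preserves $\sigma_i^*u$ up to sign and translation. By duality, $\wt f_*\sigma_i\in\pm G\sigma_i$ for all $i$.

Change the lift so that $\wt f_*x=\varepsilon x$ with $\varepsilon=\pm1$, and let $\theta$ be the associated automorphism of $G$. Write $\wt f_*y=hy$ with $h\in\pm G$. For each $g$ in \eqref{eq:list} we have $\varepsilon x+\theta(g)hy\in\pm G(x+gy)$, so $\theta(g)h=\varepsilon g$. The case $g=1$ gives $h=\varepsilon$, and the other cases give $\theta=\mathrm{Id}$.

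Finally let $k\geq 3$, and suppose that $\wt f_*$ multiplies $x+\Sigma_k$ by $h'\in\pm G$ and $y+\Sigma_k$ by $h''\in\pm G$. Then $\varepsilon(x-y)=h'x-h''y+(h'-h'')\Sigma_k$. So $h'=h''=\varepsilon$, and $\wt f_*\Sigma_k=\varepsilon\Sigma_k$.
\end{proof}

The next theorem completes the proof of Theorem \ref{thmx:rigid}.

\begin{theorem}
The $6$-manifold $M$ satisfies $T(M)=\{0\}$.
\end{theorem}

\begin{proof}
The map $\kappa$ is a diffeomorphism over the complement of the normal disc bundles of the spheres. These bundles and their preimages are simply connected, and $H_*(E_i)\to H_*(S^2)$ is onto with kernel $\Z\ell_i\oplus\Z[E_i]$. By excision and the vanishing of $\Wh(1)$, the map $\kappa_*$ induces a simple equivalence from the mapping cone of $([E_i],\ell_i)\colon R^m[4]\oplus R^m[2]\to C(M)$ to $C(X)$. Since $\kappa_*\kappa^!\simeq 1$, we obtain a simple equivalence
\[
([E_i],\kappa^!,\ell_i)\colon R^m[4]\oplus C(X)\oplus R^m[2]\longrightarrow C(M).
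\]
The projection to the middle summand is $\kappa_*$. The projection to the last summand is given by the classes $-e_i$; here $e_i\circ\kappa^!\simeq 0$ because $\kappa_*[E_i]=0$.

Take the lift of $f$ from Lemma \ref{lem:marking}. It preserves each $e_i$, and hence each $[E_i]$, up to $\pm G$. So $f_*$ and its inverse are upper triangular, and the two outer diagonal entries are simple. By Lemma \ref{lem:triangular}, $F=\kappa_*f_*\kappa^!$ is an equivalence and $\tau(f)=\tau(F)$.

Both $\kappa_*$ and $\kappa^!$ commute with cap products by classes from $X$. Hence $u\circ F\simeq F\circ(\pm u+v)$, with $v$ as in Lemma \ref{lem:u}. Lemma \ref{lem:cap} gives $\tau(F)=2\tau(\alpha)$, where $\alpha$ is $R$-linear.

We have $F_*\Sigma_k=\varepsilon\Sigma_k$, and $v$ vanishes on $\Sigma_k$ because it is a torsion class. So \eqref{eq:F} gives $\alpha_*\Sigma_k=\varepsilon\Sigma_k$. By duality $\wt f^*$ multiplies all the classes $\Sigma_k^*u$ by one sign, and therefore so does $F^*$. These classes are the $\Sigma_k^*$ on the summand $C(Y)[2]$, so \eqref{eq:F} shows that $\alpha^*$ multiplies all the $\Sigma_k^*$ by one sign. By Lemma \ref{lem:double}, $\tau(\alpha)=0$.
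\end{proof}

\section{The group $\Gamma$}\label{s:group}

In this section we construct the group of Theorem \ref{thmx:low}. Our goal is Theorem \ref{thm:spherical}, which expresses its Whitehead group in terms of an arbitrary finite complex with this fundamental group.

\subsection{The construction}

Consider the order-preserving piecewise linear bijections of $\Q$ that have finitely many breakpoints, all rational, and are the identity outside a bounded set. Fix an effective enumeration of them. Let $Q'$ be the free group on $q_0,q_1,\dots$, with $q_i$ acting on $\Q$ by the $i$th bijection. Let $Q$ be the free product of $Q'$ with the free group on four letters $\rho_1,\dots,\rho_4$, which act trivially. The action has two properties that we need.
\begin{enumerate}[(Q1)]
\item For each $k$, the group $Q'$ is transitive on the $k$-element subsets of $\Q$.
\item For each $t\in Q$, the fixed set $\Fix(t)$ is infinite and contains every finite orbit of $t$.
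\end{enumerate}

For a nonempty set $S$, let $V_S$ be the kernel of the augmentation $\F_2[S]\to\F_2$, written multiplicatively. Put
\[
A=V_\Q,\qquad P=A\rtimes Q,\qquad H=P*_{Q'}F(x,y),
\]
where $Q'$ is embedded in the free group $F(x,y)$ by $q_i\mapsto x^iyx^{-i}$. By (Q1), the subgroup $H'=(A\rtimes Q')*_{Q'}F(x,y)$ is generated by $x$, $y$ and the nontrivial element $a$ of $V_{\{0,1\}}$. The group $H$ is the HNN extension of $H'$ with four stable letters $\rho_j$, each centralising $A$. It is finitely generated and recursively presented.

We embed $H$ in a finitely presented group by Higman's rope trick \cite{Hi61}. Inserting the Rips construction gives us control of the $K$-theory.

\begin{lemma}\label{lem:rope}
There are a torsion-free hyperbolic group $\Theta_0$, a subgroup $L\leq\Theta_0$ and a homomorphism $\varphi\colon L\to H$ such that the HNN extension
\[
\Delta=\langle\,\Theta_0\times H,\ s\mid s(l,1)s^{-1}=(l,\varphi(l))\text{ for }l\in L\,\rangle
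\]
is finitely presented.
\end{lemma}

\begin{proof}
Write $H=F/N$ with $F$ free of finite rank, and let $\ol L=F*_NF$. This group is finitely generated and recursively presented, so it embeds in a finitely presented group $\ol\Theta$ \cite{Hi61}. By \cite{Ri82} there is an epimorphism $\Theta_0\to\ol\Theta$ with finitely generated kernel $N_0$, where $\Theta_0$ is torsion-free hyperbolic. Let $L$ be the preimage of $\ol L$. Let $\varphi$ be induced by the map $\ol L\to H$ which is the quotient map on the first copy of $F$ and is trivial on the second.

Generate $L$ by finitely many generators of $N_0$ and by lifts of the bases of the two copies of $F$. For a lift $l$ of a basis element of the first copy, let $f_l\in F$ be that basis element. For the other generators put $f_l=1$. Let $\Delta'$ be the quotient of $(\Theta_0\times F)*\langle s\rangle$ by the finitely many relations $sls^{-1}=lf_l$.

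In $\Delta'$ the image of $F$ commutes with $\Theta_0$, so $l\mapsto l^{-1}sls^{-1}$ is a homomorphism from $L$ to the image of $F$. It kills $N_0$, so it factors through $\ol L$. It is the tautological map on the first copy of $F$ and is trivial on the second. Hence $N$ has trivial image in $\Delta'$, and $\Delta'=\Delta$.
\end{proof}

\begin{definition}
Let $\Gamma=\Delta*_H\Delta$ and $\Theta=\Theta_0*\Theta_0$.
\end{definition}

The group $\Gamma$ is finitely presented, because $H$ is finitely generated. It is also an HNN extension of $\Theta\times H$ with two stable letters and edge groups isomorphic to $L$. The group $\Theta$ is torsion-free hyperbolic.

\subsection{The Whitehead group of $\Gamma$}

For a group $U$, let $\Wh_q(U)$ be the $q$th homotopy group of the cofibre of the assembly map $BU_+\wedge\mathbf K(\Z)\to\mathbf K(\Z U)$. Thus $\Wh_1(U)=\Wh(U)$ and $\Wh_0(U)=\wt K_0(\Z U)$. The construction of \cite{DL98} gives homology theories $\HH^G_*$ on $G$-CW complexes, with $\HH^G_*(G\times_UZ)=\HH^U_*(Z)$ and $\HH^G_*(\mathrm{pt})=\Wh_*(G)$. We say that $Z$ \emph{computes} $\Wh_*(G)$ if $\HH^G_*(Z)\to\Wh_*(G)$ is an isomorphism.

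By a \emph{Farrell--Jones group} we mean a group satisfying the $K$-theoretic Farrell--Jones conjecture with coefficients in additive categories. We use the following known results.
\begin{enumerate}[(K1)]
\item Hyperbolic groups \cite{BLR08} and virtually solvable groups \cite{We15} are Farrell--Jones groups. The class is closed under subgroups, finite products and directed unions. If $G\to G'$ is a homomorphism, and $G'$ and the preimages of its virtually cyclic subgroups belong to the class, then so does $G$. Torsion-free groups in the class have $\Wh_*=0$. See \cite{Lu25}.
\item If $G'$ is a Farrell--Jones group and $G\to G'$ is any homomorphism, then the classifying space of $G'$ for the family of virtually cyclic subgroups computes $\Wh_*(G)$ \cite{BR07}.
\item A $G$-tree with regular coherent edge stabilisers computes $\Wh_*(G)$. Subgroups of the product of $\Z$ with a free group are regular coherent. This is due to Waldhausen \cite{Wa78}; see \cite{BL06} for this formulation.
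\end{enumerate}

The next lemma is a form of the transitivity principle.

\begin{lemma}\label{lem:transitivity}
Let $p\colon G\to G'$ be a homomorphism to a Farrell--Jones group. If a $G$-CW complex $Z$ computes $\Wh_*(U)$ for all $U\leq G$ with $p(U)$ virtually cyclic, then it computes $\Wh_*(G)$.
\end{lemma}

\begin{proof}
Let $E$ be the classifying space in (K2). The projection $E\times Z\to Z$ induces an isomorphism on $\HH^G_*$, by (K2) applied to the cell stabilisers of $Z$. So does $E\times Z\to E$, by the hypothesis applied to the cell stabilisers of $E$. Finally $E$ computes $\Wh_*(G)$.
\end{proof}

\begin{lemma}\label{lem:reduce}
The inclusion induces an isomorphism $\Wh(\Theta\times P)\cong\Wh(\Gamma)$.
\end{lemma}

\begin{proof}
Let $p\colon\Gamma\to\Theta$ be the retraction that kills $H$ and the two stable letters. It is injective on the edge stabilisers of the Bass--Serre tree of the HNN extension. If $p(U)$ is virtually cyclic, and hence cyclic, then $U$ acts on this tree with cyclic edge stabilisers. By (K3) and Lemma \ref{lem:transitivity}, the tree computes $\Wh_*(\Gamma)$. Since $\Wh_*(L)=0$, we obtain $\Wh(\Theta\times H)\cong\Wh(\Gamma)$.

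Next let $\Theta\times H$ act on the tree of $H=P*_{Q'}F(x,y)$. A subgroup with cyclic image in $\Theta$ has edge stabilisers that embed in $\Z\times Q'$. So this tree computes $\Wh_*(\Theta\times H)$. The groups $\Theta\times Q'$ and $\Theta\times F(x,y)$ have $\Wh_*=0$ by (K1), and the lemma follows.
\end{proof}

Let $\mathcal N$ be the set of centralisers in $P$ of elements of $P\setminus A$.

\begin{lemma}\label{lem:centralisers}
Each $N\in\mathcal N$ has the form $V_{\Fix(t)}\times\langle h\rangle$, where $h\in P$ has image $t\neq 1$ in $Q$, and $N$ is its own normaliser. Every infinite virtually cyclic subgroup of $P$ lies in exactly one $N\in\mathcal N$.
\end{lemma}

\begin{proof}
Let $N$ be the centraliser of $g\notin A$. Since $Q$ is free, the image of $N$ in $Q$ is infinite cyclic. Let $t$ be a generator and let $h\in N$ be a lift. The image of $g$ is a nonzero power of $t$, so $N\cap A=V_{\Fix(t)}$ by (Q2). This gives the stated form. As all members of $\mathcal N$ are abelian, $N$ is the centraliser of each of its elements outside $A$.

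If $g'$ normalises $N$, then its image in $Q$ normalises $\langle t\rangle$, and so commutes with $t$. Thus $g'$ conjugates $h$ to $bh$ for some $b\in N\cap A$. It then commutes with $h^2$, so $g'\in N$. Finally, an infinite virtually cyclic subgroup of $P$ maps onto an infinite cyclic subgroup of $Q$ with finite kernel, so it has a central element outside $A$.
\end{proof}

We regard a cosimplicial abelian group $\Phi$ as a functor on nonempty finite totally ordered sets, and extend it to infinite ones by taking the colimit over finite subsets.

\begin{lemma}\label{lem:H1}
For every cosimplicial abelian group $\Phi$, the group $H_1(Q;\Phi(\Q))$ is generated by the images of the groups $H_1(\langle t\rangle;\Phi(\Fix(t)))$ for $t\in Q$.
\end{lemma}

\begin{proof}
If $\Phi$ is the free abelian group on a representable functor, then $\Phi(\Q)$ is the permutation module on the monotone maps $\{0,\dots,k\}\to\Q$ for some $k$, and the claim follows from Shapiro's lemma. Every $\Phi$ is a quotient of a sum of these. By the long exact homology sequence, it is enough to show that the functor $\Phi\mapsto H_0(Q;\Phi(\Q))$ is exact.

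This functor is the tensor product, over the simplex category, with the simplicial abelian group $\Z[W]$, where $W$ is the quotient by $Q$ of the nerve of the ordered set $\Q$. By (Q1), $W$ has one nondegenerate simplex in each dimension, and its normalised chain complex is
\[
\Z\xleftarrow{\ 0\ }\Z\xleftarrow{\ 1\ }\Z\xleftarrow{\ 0\ }\Z\xleftarrow{\ 1\ }\cdots.
\]
This is a projective object in the category of nonnegatively graded chain complexes. By the Dold--Kan theorem $\Z[W]$ is projective, so tensoring with it is exact.
\end{proof}

\begin{proposition}\label{prop:Wh}
\leavevmode
\begin{enumerate}[\normalfont(a)]
\item We have $\I_n(\Gamma)\neq 0$ for all $n$.
\item The group $\Wh(\Gamma)$ is generated by the images of groups $\Wh(V_S\times E)$, where $S\subseteq\Q$ is infinite and $E\cong\Z^2$ is a subgroup of $\Gamma$ that centralises $V_S$.
\end{enumerate}
\end{proposition}

\begin{proof}
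By Lemma \ref{lem:reduce} we may replace $\Gamma$ by $\Pi=\Theta\times P$. Let $\T$ be the Cayley tree of $Q$, with $P$ acting through $Q$. Each $N\in\mathcal N$ preserves an axis $\T_N\subseteq\T$. As in \cite{LW12}, form a $P$-CW complex $Z$ by attaching to $\T$ a cone on $\T_N$ for each $N\in\mathcal N$.

A finite subgroup of $P$ lies in $A$. Its fixed set in $Z$ is the union of $\T$ and some of the cones, which is contractible. By Lemma \ref{lem:centralisers}, the fixed set of an infinite virtually cyclic subgroup is a single cone point. So $Z$ is equivariantly contractible for every virtually cyclic subgroup of $P$. The group $P$ is a Farrell--Jones group by (K1), applied to $P\to Q$. By Lemma \ref{lem:transitivity}, $Z$ computes $\Wh_*(\Pi)$.

By the Bass--Heller--Swan theorem, $\HH_*^{\Theta\times N}(\T_N)\to\Wh_*(\Theta\times N)$ is split injective, and the two Nil summands form a complement. The pair $(Z,\T)$ therefore gives an exact sequence
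\begin{equation}\label{eq:cones}
\HH_1^\Pi(\T)\longrightarrow\Wh(\Pi)\longrightarrow\bigoplus_N NK_1\bigl(\Z[\Theta\times(N\cap A)]\bigr)^2,
\end{equation}
where $N$ runs through the conjugacy classes in $\mathcal N$. The second map is split by the Nil summands of the groups $\Wh(\Theta\times N)$.

(a) Take $N=A\times\langle\rho_1\rangle$. The group $C_2\times C_2$ is a retract of $\Theta\times A$, and $NK_1(\Z[C_2\times C_2])\neq 0$ \cite{We09}. So the two Nil summands of $\Wh(\Theta\times N)$ are nonzero. Their sum injects into $\Wh(\Pi)$, and the involution exchanges them. A nonzero element $z$ of one of them has $z\pm\ol z\neq 0$.

(b) Let $\Phi(S)=\wt K_0(\Z[\Theta\times V_S])$. This is a cosimplicial abelian group, since $V_S$ is functorial for all maps of nonempty sets. The cells of $\T$ give an exact sequence
\[
\Wh(\Theta\times A)\longrightarrow\HH_1^\Pi(\T)\longrightarrow H_1(Q;\Phi(\Q))\longrightarrow 0.
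\]
For $1\neq t\in Q$, the action of $\Theta\times V_{\Fix(t)}\times\langle t\rangle$ on the axis of $t$ gives an analogous sequence, which maps to this one and ends in $H_1(\langle t\rangle;\Phi(\Fix(t)))$. The groups $A$ and $V_{\Fix(t)}\times\langle t\rangle$ lie in members of $\mathcal N$. So Lemma \ref{lem:H1} and \eqref{eq:cones} show that $\Wh(\Pi)$ is generated by the images of the groups $\Wh(\Theta\times N)$.

Let $N=V_{\Fix(t)}\times\langle h\rangle$. For a finite abelian $2$-group $V$, the groups $K_q(\Z V)$ and $NK_q(\Z V)$ vanish for $q<0$ \cite[Chapter XII, \S10]{Ba68}. Hence $K_q(\Z N)=0$ for $q<0$. By the Atiyah--Hirzebruch spectral sequence, $H_1(B\Theta;\mathbf K(\Z N))$ is generated by $K_1(\Z N)$ and classes carried by circles in $B\Theta$. Theorem \ref{thm:hyperbolic} now shows that $\Wh(\Theta\times N)$ is generated by the images of $\Wh(C\times N)$ for infinite cyclic $C\leq\Theta$. Take $E=C\times\langle h\rangle$ and $S=\Fix(t)$, which is infinite by (Q2).
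\end{proof}

\subsection{Finite complexes with fundamental group $\Gamma$}

Put $R=\Z\Gamma$, and let $J=R\cdot I(A)$. This left ideal is the directed union of the left ideals $J_S=R\cdot I(V_S)$ for finite $S\subseteq\Q$.

\begin{proposition}\label{prop:classes}
Let $X$ be a finite connected complex with fundamental group $\Gamma$. There are a nonempty finite set $S_0\subseteq\Q$ and classes $\xi_1,\dots,\xi_4\in H^2(X;R)$ such that
\begin{enumerate}[\normalfont(a)]
\item $\xi_i\cup\xi_j=0\in H^4(X;R\otimes_\Z R)$ for all $i,j$, and
\item the image of $(\xi_1,\dots,\xi_4)\colon\pi_2(X)\to R^4$ contains $(J\wh V_{S_0})^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h_1,\dots,h_7$ be the generators $\rho_1,\dots,\rho_4,x,y,a$ of $H$. Take two copies $Z_1,Z_2$ of a finite presentation complex for $\Delta$ whose generators include the $h_i$. Form $Z$ by attaching $2$-cells $c_1,\dots,c_7$ to $Z_1\vee Z_2$, with $c_i$ identifying the two copies of $h_i$. Then $\pi_1(Z)=\Gamma$. Let $\zeta\colon C_2(Z)\to R^4$ record the coefficients of $c_1,\dots,c_4$. We claim that
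\begin{equation}\label{eq:zeta}
\zeta(\pi_2(Z))=J^4.
\end{equation}
Since $H_1(Z_k;R)=0$, a chain $\sum r_ic_i$ can be completed to a cycle using cells of $Z_1$ and $Z_2$ if and only if $\sum r_i(h_i-1)=0$. The elements $h_5,h_6,h_7$ generate $H'$. So $(r_1,\dots,r_4)$ lies in $\zeta(\pi_2(Z))$ if and only if it is in the kernel of
\[
R^4\longrightarrow\Z[\Gamma/A]^4\longrightarrow\Z[\Gamma/H'],\qquad(r_j)\longmapsto\sum r_j(\rho_j-1)H'.
\]
The second map is induced up to $\Gamma$ from the boundary map of the Bass--Serre tree of $H$ as an HNN extension of $H'$. It is therefore injective. The first map has kernel $J^4$, which proves \eqref{eq:zeta}.

Choose a model of $B\Gamma$ with $2$-skeleton $Z$. By \eqref{eq:zeta}, the components of $\zeta$ define classes $\omega_1,\dots,\omega_4\in H^2(\Gamma;R/J)$. They restrict to zero on both copies of $\Delta$. Up to homotopy $B\Gamma$ is a union of two copies of $B\Delta$, so $\omega_i\cup\omega_j=0$.

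Let $\alpha\colon C(X)\to C(B\Gamma)$ and $\beta\colon C(Z)\to C(X)$ be induced by cellular maps that are the identity on $\pi_1$. On $C_2(Z)$ we have $\alpha\beta-1=d_3h+hd_2$ for a chain homotopy $h$. The maps $\zeta\alpha d_3$ on $C_3(X)$ and $\zeta d_3h$ on $C_2(Z)$ have finitely generated images in $J^4$. So both images lie in $J_{S_0}^4$ for some finite $S_0$.

It follows that $\zeta\alpha$ defines four classes in $H^2(X;R/J_{S_0})$, which lift the pullbacks of the $\omega_j$. The cohomology of the finite complex $X$ commutes with directed colimits of coefficients. After enlarging $S_0$, all products of two of these classes therefore vanish. Let $\xi_1,\dots,\xi_4$ be their images under $R/J_{S_0}\to R$, $r\mapsto r\wh V_{S_0}$. Then (a) holds. For $z\in\pi_2(Z)$, the value of $(\xi_1,\dots,\xi_4)$ on $\beta(z)$ is $\zeta(z)\wh V_{S_0}$, so (b) follows from \eqref{eq:zeta}.
\end{proof}

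\begin{definition}\label{def:spherical}
Let $X$ be a finite connected complex with fundamental group $G$. A matrix $\Omega\in GL_4(\Z G)$ is \emph{$X$-spherical} if $\Omega_{ij}=\delta_{ij}+\langle a_i,\eta_j\rangle$ for some $a_i\in2\pi_2(X)$ and $\eta_j\in 2H^2(X;\Z G)$ such that $\eta_i\cup\eta_j=0\in H^4(X;\Z G\otimes_\Z\Z G)$ for all $i,j$.
\end{definition}

\begin{theorem}\label{thm:spherical}
Let $X$ be a finite connected complex with fundamental group $\Gamma$. Then every element of $\Wh(\Gamma)$ is a sum of classes of $X$-spherical matrices.
\end{theorem}

\begin{proof}
Take $S_0$ and $\xi_j$ from Proposition \ref{prop:classes}. By Proposition \ref{prop:Wh}, and because $\Wh$ commutes with directed unions, it suffices to treat the image of an element $z\in\Wh(V\times E)$, where $E\cong\Z^2$ and $V=V_S$ for a finite set $S$ with $|S|\geq 2|S_0|$.

The ring $\Lambda=\Z[V\times E]$ is commutative and Noetherian of dimension three. It has only trivial units \cite{Hi40}, so $z$ comes from $SK_1(\Lambda)$. Let $\mathfrak a=4|V|\cdot I(V)\Lambda$. Since $(1-v)^2=2(1-v)$ for $v\in V$, the kernel of $\Lambda/\mathfrak a\to\Z E$ is nilpotent. Hence $SK_1(\Lambda/\mathfrak a)=SK_1(\Z E)=0$, and $z$ lifts to $K_1(\Lambda,\mathfrak a)$. By the stability theorem of Bass \cite[Chapter V, \S\S3--4]{Ba68}, the map $GL_{d+1}(\Lambda,\mathfrak a)\to K_1(\Lambda,\mathfrak a)$ is onto for any ideal of a commutative Noetherian ring of dimension $d$. So $z=[1+4|V|\Xi]$ for a $4\times4$ matrix $\Xi$ with entries in $I(V)\Lambda$.

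For a character $\chi\colon V\to\{\pm1\}$, put $\epsilon_\chi=\sum_v\chi(v)v$. These elements are central in $\Lambda$, are pairwise orthogonal, and have sum $|V|$. Also $\Xi\epsilon_1=0$. Therefore
\[
1+4|V|\Xi=\prod_{\chi\neq1}(1+4\Xi\epsilon_\chi).
\]
The factors commute, so they are invertible. We show that each is $X$-spherical.

Extend $\chi\neq 1$ to $\F_2[S]$, and so regard it as a function $S\to\{\pm1\}$. It is constant on some subset $S_1$ with $|S_1|=|S_0|$. Then $\chi$ is trivial on $V_{S_1}$ but not on $V$, so $\epsilon_\chi\in I(A)\wh V_{S_1}$. By (Q1) there is a $q\in Q$ with $qS_0=S_1$. As $q$ normalises $A$, we have
\[
\epsilon_\chi q\in I(A)q\wh V_{S_0}=qI(A)\wh V_{S_0}\subseteq J\wh V_{S_0}.
\]
Proposition \ref{prop:classes} now provides $a_i'\in\pi_2(X)$ with $\langle a_i',\xi_j\rangle=\Xi_{ij}\epsilon_\chi q$ for all $i,j$. Take $a_i=2a_i'$ and $\eta_j=2\xi_jq^{-1}$.
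\end{proof}

\section{Inertial $h$-cobordisms}\label{s:inertial}

Let $M$ be an oriented $n$-manifold with fundamental group $G$, and put $R=\Z G$. Let $\In(M)\subseteq\Wh(G)$ be the set of torsions of $h$-cobordisms from $M$ to itself for which the two inclusions of $M$ agree on $\pi_1$ up to conjugation. Stacking shows that $\In(M)$ is closed under addition. For $n\geq 5$ it is a subgroup, by the $s$-cobordism theorem. We normalise signs so that an $h$-cobordism with handles of index two and three has as its torsion the class of the boundary matrix.

\begin{theorem}\label{thm:inertial}
If $n=4$ or $n=5$, then $\In(M)$ contains the class of every $M$-spherical matrix.
\end{theorem}

Fix $\Omega$, $a_i$ and $\eta_j$ as in Definition \ref{def:spherical}. Let $M^+$ be the connected sum of $M$ with four copies of $S^2\times S^{n-2}$. Let $s_i$ and $t_i$ be the framed spheres $S^2\times\mathrm{pt}$ and $\mathrm{pt}\times S^{n-2}$ in the $i$th copy. We write $\lambda$ for equivariant intersection numbers.

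\subsection{Dimension four}

We use the realisation of transvections, due to Wall \cite{Wa64} in the simply connected case and to Cappell and Shaneson in general.

\begin{theorem}[{\cite[Theorem 1.5]{CS71}}]\label{thm:CS}
Let $M_1$ be an oriented $4$-manifold with a connected summand $S^2\times S^2$. Let $c\in\pi_2(M_1)$ satisfy $w_2(c)=0$, and suppose that $\lambda(c,c)=r+\ol r$. Let $s,t$ be the classes of the factors of the new summand in $M_1\#(S^2\times S^2)$. Then this manifold has a diffeomorphism that is the identity on $\pi_1$ and acts on $\pi_2$ by
\[
s\mapsto s+c-rt,\qquad t\mapsto t,\qquad z\mapsto z-\lambda(z,c)t\quad\text{for }z\in\pi_2(M_1).
\]
\end{theorem}

In \cite{CS71}, $r$ is required to represent the self-intersection number of $c$. For trivial $w$ this is equivalent to $\lambda(c,c)=r+\ol r$.

\begin{proof}[Proof of Theorem \ref{thm:inertial} for $n=4$]
Let $b_j\in\pi_2(M)$ be Poincar\'e dual to $\eta_j$. Then $\lambda(a_i,b_j)=\langle a_i,\eta_j\rangle$ and $\lambda(b_i,b_j)=0$. The classes $a_i$ and $b_j$ are divisible by two, so $w_2$ vanishes on them.

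Apply Theorem \ref{thm:CS} to the $i$th summand of $M^+$ with $c=a_i$, and compose the four diffeomorphisms. The result $\varphi$ satisfies $\varphi_*s_i\equiv s_i+a_i$ modulo $\sum_kRt_k$. Now exchange the roles of $s_j$ and $t_j$, and take $c=b_j$ and $r=0$. Since $\lambda(b_i,b_j)=0$, the composite $\psi$ of these four diffeomorphisms satisfies $\psi_*t_j=t_j+b_j$. Hence
\[
\lambda(\varphi_*s_i,\psi_*t_j)=\delta_{ij}+\lambda(a_i,b_j)=\Omega_{ij}.
\]

Form $W$ by attaching $3$-handles to $M^+\times[0,1]$ along the framed spheres $\psi(t_j)\times\{0\}$ and $\varphi(s_i)\times\{1\}$. Surgery on the $t_j$, or on the $s_i$, turns $M^+$ into $M$. So $\psi$ and $\varphi$ identify the two ends of $W$ with $M$, and the two inclusions induce the same isomorphism on $\pi_1$. Relative to its lower end, $W$ has four $2$-handles and four $3$-handles, with boundary matrix $\Omega$. It is therefore an $h$-cobordism with torsion $[\Omega]$.
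\end{proof}

\subsection{Dimension five}

\begin{proof}[Proof of Theorem \ref{thm:inertial} for $n=5$]
Attach four trivial $3$-handles to $M\times[0,1]$ inside a ball in $M\times\{1\}$ that misses the $a_i$. This gives a cobordism $W_1$ from $M$ to $M^+$, in which the cocores have boundaries $s_i$. The cores extend to disjoint embedded $3$-spheres $\wh t_j$ near the handles.

Write $\eta_j=2\eta_j'$. The Hurewicz map $\pi_3(M)\to H_3(\wt M)$ is onto. So there is an immersed $3$-sphere $b_j$ in $M\times(0,\frac12)$ such that $\lambda(a\times[0,1],b_j)=\langle a,\eta_j'\rangle$ for all $a\in\pi_2(M)$. Any two spheres in $M\times(0,\frac12)$ can be pushed apart, so $\lambda(b_i,b_j)=0$ for all $i,j$.

Wall's self-intersection number $\mu(b_j)$ lies in $R/\{r+\ol r\}$, and a representative $r$ satisfies $r-\ol r=\lambda(b_j,b_j)=0$. Hence $2\mu(b_j)=0$. All intersection and self-intersection numbers of the spheres $c_j=\wh t_j\#b_j\#b_j$ therefore vanish. By the Whitney trick \cite[Chapter 5]{Wa99} we may assume that the $c_j$ are disjointly embedded. Their normal bundles are trivial because $\pi_2(SO(3))=0$. Surgery on them gives a cobordism $W_2$ from $M$ to $M^+$, with fundamental group $G$.

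We compute its homology with coefficients in $R$. Let $W_1^\circ$ be the exterior of the $c_j$. The module $H_*(W_1,M)$ is free on the $c_j$, and it maps to zero in $H_3(W_1,W_1^\circ)$ because $\lambda(c_i,c_j)=0$. So $H_*(W_1^\circ,M)$ is free on the meridians in degree two, the parallel copies of the $c_j$ in degree three, and the new boundary components in degree five. Gluing in four copies of $D^4\times S^2$ kills the last two families. Thus $H_*(W_2,M)\cong R^4$ is concentrated in degree two.

To find the class in $R^4$ of a $2$-sphere in $M^+$, choose a $3$-chain in $W_1$ that it bounds modulo $M$, and intersect this chain with the $c_j$. For $s_i$ we use the cocore, and for $a_i$ we use $a_i\times[0,1]$. So the class of $s_i+a_i$ is the $i$th row of $\Omega$.

Since $w_2(a_i)=0$, the classes $s_i+a_i$ are represented by disjoint framed spheres in $M^+$. Attach $3$-handles to $W_2$ along them, obtaining a cobordism $W$ from $M$ to a manifold $M'$ with fundamental group $G$. The boundary map $H_3(W,W_2)\to H_2(W_2,M)$ has matrix $\Omega$, so $W$ is an $h$-cobordism. By \cite[Theorem 3.2]{Mi66},
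\[
\tau(W,M)=\tau_0+[\Omega],
\]
where $\tau_0$ is the torsion of $(W_2,M)$ with respect to the basis of meridians.

If the handles are attached along the standard spheres $s_i$ instead, we get an $h$-cobordism from $M$ to itself with torsion $\tau_0$. So $\tau_0\in\In(M)$. If we keep the spheres $s_i+a_i$, but replace $W_2$ by the trace of four trivial $2$-handles with belt spheres $t_j$, then the boundary matrix is the identity and we get an $s$-cobordism from $M$ to $M'$. So $M'$ is diffeomorphic to $M$, compatibly with the identifications of fundamental groups, and $\tau_0+[\Omega]\in\In(M)$. Since $\In(M)$ is a subgroup, it contains $[\Omega]$.
\end{proof}

\section{Applications}\label{s:appl}

We now deduce the remaining results of the introduction.

\subsection{The sharp dimension range}

\begin{proof}[Proof of Theorem \ref{thmx:low}]
The group $\Gamma$ is finitely presented, and $\I_n(\Gamma)\neq 0$ for all $n$ by Proposition \ref{prop:Wh}. Theorems \ref{thm:spherical} and \ref{thm:inertial} give $\In(M)=\Wh(\Gamma)$. Let $W$ be an $h$-cobordism from $M$ to $M'$. Precede it by an $h$-cobordism from $M$ to itself that realises $-\tau(W,M)\in\In(M)$. The union is an $s$-cobordism from $M$ to $M'$, and it is a product if $\dim M=5$.
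\end{proof}

\begin{proof}[Proof of Theorem \ref{thmx:main}]
(a) If $\I_n(G,w)=0$, then every $h$-cobordism induces a simple homotopy equivalence, by Proposition \ref{prop:NNP}. If $\I_n(G,w)\neq 0$, apply the second statement of that proposition to the manifold of Theorem \ref{thmx:rigid}.

(b) Take $G=\Gamma$ with trivial $w$. Then $\I_n(\Gamma)\neq 0$. For $n=4,5$, Theorem \ref{thmx:low} shows that $h$-cobordant $n$-manifolds with this $1$-type are $s$-cobordant, and hence simple homotopy equivalent.
\end{proof}

\subsection{Topological manifolds}

Let $M$ be a topological $n$-manifold with $1$-type $(G,w)$, where $n\geq 5$. An element $z\in\Wh(G)$ with $z=-(-1)^n\ol z$ has a Tate cohomology class. Let $\varrho(z)\in L^s_n(\Z G,w)$ be the image of this class in the Ranicki--Rothenberg sequence. By \cite[Theorem B]{NNP23}, the torsions of homotopy equivalences from topological $n$-manifolds to $M$ are exactly those $z$ for which $\varrho(z)$ is the surgery obstruction of a normal invariant of $M$.

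We also use Siebenmann periodicity \cite[Essay V, Appendix C]{KS77}, \cite{Ni82}, in the following form. If $N$ is a compact topological $n$-manifold with nonempty boundary, then the surgery obstruction of any normal invariant of $N$ relative to the boundary is also that of a normal invariant of $N\times D^4$ relative to the boundary. Here $L^s_n$ is identified with $L^s_{n+4}$.

\begin{proof}[Proof of Theorem \ref{thmx:top}]
Clearly (b) implies (a). We show that (a) in dimension $n\geq 5$ implies (b) in dimension $n+4k$ for every $k\geq 1$. In each residue class modulo $4$, only the least $n\geq 5$ satisfying (a) can then be exceptional.

Let $z\neq 0$ be the torsion of a homotopy equivalence to an $n$-manifold $M$, and let $N$ be the complement of an open disc in $M$. Every normal invariant of $M$ can be trivialised over the disc. So $\varrho(z)$ is the obstruction of a relative normal invariant of $N$, and by periodicity of one of $N\times D^{4k}$.

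The manifold $Y_0=\partial(N\times D^{4k-2})$ has $1$-type $(G,w)$ and contains $N\times D^{4k-3}$. Form $Y$ as in Theorem \ref{thm:seven}, taking the connected sums away from this subset. Then $Y\times S^3$ contains $N\times D^{4k}$, and the inclusion is an isomorphism on $\pi_1$. Extending the normal invariant trivially shows that $\varrho(z)$ is a surgery obstruction over $Y\times S^3$. Hence there is a homotopy equivalence $f\colon M'\to Y\times S^3$ with torsion $z$. If $g\colon Y\times S^3\to M'$ were a simple homotopy equivalence, then $f\circ g$ would be a homotopy automorphism with torsion $z$, contradicting Theorem \ref{thm:seven}.
\end{proof}

\end{document}
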